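\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\gN}{\mathsf{g}_N}
\newcommand{\energy}{\mathcal{I}}
\newcommand{\muhat}{\widehat{\mu}}
\newcommand{\mustar}{\mu_\star}
\newcommand{\ac}{a_{\rm c}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\muW}{\mu_{W,a}}
\newcommand{\RW}{R_W}

\begin{document}

\title[The three phases of a Coulomb gas in a halfspace]{The three phases of a Coulomb gas in a halfspace:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

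\begin{abstract}
A Coulomb gas in a quadratic trap, pushed by a flat wall, passes through three phases and ends up entirely on the wall. Frank, Ivanisvili and Torres-Latorre proved this in all dimensions, with the threshold conjectured by Byun, Forrester, Majumdar and Schehr. We give a short proof of their theorem that needs neither hypergeometric functions nor regularity theory at the wall. The threshold comes from the area of a half-disc and the field of a uniformly charged hyperplane.
\end{abstract}

\maketitle

\section{Introduction and main result}

The mean-field state of a large system of repelling particles in a trap is a probability measure that minimizes the sum of an interaction energy and a potential energy; see \cite{ST97,Ser15} for background. If the particles are excluded from part of space, the minimizer may concentrate on the boundary of the excluded region. For Coulomb forces and a flat wall, this effect was studied in \cite{DKMSS17} on the line, in \cite{ASZ14,Byu26} in the plane and in \cite{BFMS26,FIT26} in general dimension. Riesz interactions are treated in \cite{BLY26,LW26}. The purpose of this note is to give a simpler proof of the main theorem of \cite{FIT26}.

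We keep the notation of that paper. For $N\ge1$ and a probability measure $\mu$ on $\R^N$ with finite second moment, put
\[
H^\mu(x):=\int\gN(x-y)\,d\mu(y),\qquad
\energy[\mu]:=\int H^\mu\,d\mu+\int|x|^2\,d\mu(x),
\]
where $\gN(x)=|x|^{2-N}/(N-2)$ for $N\neq2$ and $\mathsf g_2(x)=-\log|x|$. In every dimension, $\nabla\gN(x)=-x/|x|^N$ and $-\Delta H^\mu=N|B_1|\,\mu$. Writing $x=(x',x_N)\in\R^{N-1}\times\R$, we denote by $\muhat_a$ the minimizer of $\energy$ among the probability measures on the halfspace $\Sigma_a:=\{x_N\ge a\}$. The wall is $L_a:=\{x_N=a\}$.

\subsection*{Statement of the result}
The bulk, its mass, and the part of the minimizer on the wall are
\[
\Omega_a:=\operatorname{int}(\supp\muhat_a),\qquad
\lambda(a):=\muhat_a(\Omega_a),\qquad
\muhat_{S,a}:=\muhat_a|_{L_a}.
\]
The two extreme phases are described by the measures
\[
d\mustar:=\tfrac1{|B_1|}\chi_{B_1}\,dx,\qquad
d\muW:=\rho(x')\,dx'\otimes\delta_a(x_N),
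\]
where
\begin{equation}\label{e.rho}
\rho(x'):=\kappa\sqrt{(\RW^2-|x'|^2)_+},\qquad
\kappa:=\frac{2\,\Gamma(\frac{N+1}2)}{\pi^{\frac{N+1}2}},\qquad
\RW:=\left(\frac{\sqrt\pi\,\Gamma(\frac N2+1)}{\Gamma(\frac{N+1}2)}\right)^{\frac1N}.
\end{equation}
For $N=1$ this means $\muW=\delta_a$. The critical position of the wall is
\[
\ac:=N\RW^{1-N}=N\left(\frac{\Gamma(\frac{N+1}2)}{\sqrt\pi\,\Gamma(\frac N2+1)}\right)^{\frac{N-1}N}.
\]

\begin{theorem}\label{t.main}
For all $N\ge1$ and $a\in\R$,
\begin{equation}\label{e.decomp}
d\muhat_a=\tfrac1{|B_1|}\chi_{\Omega_a}\,dx+d\muhat_{S,a},
\end{equation}
so that $\lambda(a)=|\Omega_a|/|B_1|$. There are three regimes.
\begin{enumerate}
\item[(a)] For $a\le-1$ one has $\muhat_a=\mustar$, hence $\lambda(a)=1$ and $\muhat_{S,a}=0$.
\item[(b)] For $-1<a<\ac$ one has $0<\lambda(a)<1$ and $\muhat_{S,a}\ne0$.
\item[(c)] For $a\ge\ac$ one has $\muhat_a=\muhat_{S,a}=\muW$, hence $\lambda(a)=0$.
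\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.2]{FIT26}, together with the decomposition in terms of which it is stated. Part (c) was \cite[Conjecture 2.8]{BFMS26}. Two pieces of the theorem have since been proved again within wider results on Riesz gases: the threshold for complete confinement by Byun, Lee and Yoo \cite[Theorem 2.2]{BLY26}, and the presence of mass on the wall by Li and Wang \cite[Theorem 2.1]{LW26}. Remarks \ref{r.threshold} and \ref{r.wall} compare these arguments with ours.

The proof has three steps. In Section \ref{s.obstacle} we obtain \eqref{e.decomp} from the mean value formula, working only away from the wall. In Section \ref{s.threshold} we check the Euler--Lagrange inequality for $\muW$. Along the wall it reduces to $s_+\ge s$, and in the normal direction to $\rho\le\rho(0)$. In Section \ref{s.class} we look at the force on the outermost point of the support and conclude that a minimizer with no mass on the wall is $\mustar$.

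No result of the papers on the halfspace problem is used. Apart from basic facts on measures and potentials, we rely on the theorems of Frostman and Newton and, for $N=2$, on the Stieltjes transform of the semicircle law. Each is stated where it is needed.

\section{The obstacle problem away from the wall}\label{s.obstacle}

We assume $N\ge2$ until the proof of Theorem \ref{t.main}. We begin with Frostman's theorem, for the external field that equals $|x|^2$ on $\Sigma_a$ and $+\infty$ elsewhere; see \cite[Theorem 2.1]{Ser15} and, for $N=2$, \cite[Theorems I.1.3 and I.3.3]{ST97}.

\begin{lemma}[Frostman]\label{l.frostman}
The minimizer $\muhat_a$ exists, is unique and has compact support. A compactly supported probability measure $\mu$ on $\Sigma_a$ with finite energy equals $\muhat_a$ if and only if, for some $c\in\R$, the function
\begin{equation}\label{e.u}
u:=H^\mu+\tfrac12|x|^2-c
\end{equation}
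satisfies $u\ge0$ on $\Sigma_a$ and $u=0$ on $\supp\mu$, outside a set of zero capacity.
\end{lemma}

A set of zero capacity is null for every compactly supported measure of finite energy. In particular, it is null for $\muhat_a$, for Lebesgue measure and for surface measure on $L_a$.

Newton's theorem says that the average of $\gN(\cdot-y)$ over $\partial B_r(x)$ is $\min\{\gN(x-y),\gN(re_N)\}$. It gives the field of a ball,
\begin{equation}\label{e.ball}
\frac1{|B_1|}\int_{B_r}\frac{x-y}{|x-y|^N}\,dy=x\,\min\Bigl\{1,\frac{r^N}{|x|^N}\Bigr\},
\end{equation}
and, on integration against $d\mu(y)$, the mean value formula for the function \eqref{e.u},
\begin{equation}\label{e.mean}
\avg_{\partial B_r(x)}u+\int_0^r\frac{\mu(B_s(x))}{s^{N-1}}\,ds=u(x)+\frac{r^2}2 .
\end{equation}

The next proof is the classical argument by quadratic growth and nondegeneracy for the obstacle problem \cite{Caf98}. We write it out because \eqref{e.mean} makes it short.

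\begin{lemma}\label{l.bulk}
The decomposition \eqref{e.decomp} holds, and $H^{\muhat_a}+\frac12|x|^2$ is constant on $\Omega_a$.
\end{lemma}

\begin{proof}
Let $\mu=\muhat_a$, $K=\supp\mu$ and $U=\{x_N>a\}$, and let $u$ be as in Lemma \ref{l.frostman}. Since $u\ge0$ a.e.\ in $U$, letting $r\to0$ in \eqref{e.mean} along suitable radii gives $u\geq0$ everywhere in $U$. Since $u$ is lower semicontinuous and vanishes $\mu$-a.e., we have $u\le0$ on $K$. Thus $u=0$ on $K\cap U$, which contains $\Omega_a$. Taking the Laplacian gives $d\mu=dx/|B_1|$ on $\Omega_a$. It remains to show that $\mu(\partial K\cap U)=0$.

If $p\in K$ and $\overline{B_r(p)}\subset U$, both terms on the left of \eqref{e.mean} are nonnegative at $x=p$, so
\begin{equation}\label{e.two}
\avg_{\partial B_r(p)}u\le\frac{r^2}2,\qquad \mu(B_{r/2}(p))\le r^N .
\end{equation}
By the second bound, $\mu$ is absolutely continuous in $U$. By Lebesgue's density theorem, it therefore suffices to show that no $z\in\partial K\cap U$ is a density point of $K$.

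Let $y\notin K$ be close to such a $z$, let $p\in K$ be a point nearest to $y$, and put $d=|y-p|$. Since $\mu(B_d(y))=0$ and $B_d(y)\subset B_{2d}(p)$, we get from \eqref{e.mean} and \eqref{e.two} that
\begin{equation}\label{e.growth}
0\le u(y)\le\avg_{B_d(y)}u\le2^N\avg_{B_{2d}(p)}u\le2^{N+1}\dist(y,K)^2 .
\end{equation}
In particular, $u$ is continuous near $z$. For small $r>0$, choose $x\in B_r(z)\setminus K$. The function $u-\frac12|\cdot-x|^2$ is harmonic in $B_r(x)\setminus K$, nonnegative at $x$ and negative on $K$. By the maximum principle, $u(y)\ge r^2/2$ at some $y\in\partial B_r(x)$. Then \eqref{e.growth} shows that $B_{\varepsilon r}(y)\subset B_{3r}(z)\setminus K$ with $\varepsilon=2^{-1-N/2}$. As this holds for all small $r$, the point $z$ is not a density point of $K$.
\end{proof}

\section{The threshold in \texorpdfstring{\cite[Conjecture 2.8]{BFMS26}}{[BFMS26, Conjecture 2.8]}}\label{s.threshold}

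Here we decide when all of the mass lies on the wall.

\begin{proposition}\label{p.threshold}
If $a\ge\ac$, then $\muhat_a=\muW$. If $a<\ac$, then $\muhat_a(L_a)<1$.
\end{proposition}

\begin{remark}\label{r.threshold}
The second assertion is due to \cite[Theorem 2.7]{BFMS26}. The proof of the first in \cite{FIT26} quotes the minimizer on the hyperplane from \cite{FM25}. It then reduces the problem to the $x_N$-axis, using hypergeometric series and a maximum principle in dimension $N+2$, and shows that the field is monotone along the axis. The closest argument to ours is that of \cite{BLY26}. It also starts from the known minimizer on the hyperplane, and reaches the axis by rearrangement, using that $\rho$ is radially decreasing (see also the account in \cite[Section 1.2]{LW26}). Lemma \ref{l.normal} replaces both the reduction and the analysis on the axis by the bound $\rho\le\rho(0)$.

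The statement of Lemma \ref{l.wall} is known \cite{CV11,FM25,BFMS26}, but we prove it directly. For $N=3$ and points inside the disc, the computation is the classical one for the Hertz pressure in elasticity \cite[Section 3.4]{Joh85}. It works in all dimensions $N\ge3$, and it gives the inequality outside the disc at the same time.
\end{remark}

Let $\omega_n=\pi^{n/2}/\Gamma(\frac n2+1)$ be the volume of the unit ball in $\R^n$. The constants in \eqref{e.rho} are $\kappa=2/(\pi\omega_{N-1})$ and $\RW^N=\pi\omega_{N-1}/\omega_N$. Since $\int\rho/\kappa$ is the volume of a half-ball of radius $\RW$ in $\R^N$, and $|\Sph^{N-1}|=N\omega_N$, we have
\begin{equation}\label{e.constants}
\int_{\R^{N-1}}\rho=\tfrac12\kappa\,\omega_N\RW^N=1,\qquad
\tfrac12|\Sph^{N-1}|\,\rho(0)=N\RW^{1-N}=\ac .
\end{equation}
The potential on the wall, $h(x'):=H^{\muW}(x',a)$, does not depend on $a$.

\begin{lemma}\label{l.wall}
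For all $x'\in\R^{N-1}$ we have $h(x')+\frac12|x'|^2\ge h(0)$, with equality if $|x'|\le\RW$.
\end{lemma}

\begin{proof}
Let $N\ge3$. In polar coordinates on $\R^{N-1}$ centered at $x'$, the Jacobian $s^{N-2}$ cancels the kernel. Joining opposite rays, we get
\[
h(x')=\frac1{2(N-2)}\int_{\Sph^{N-2}}\int_\R\rho(x'+s\theta)\,ds\,d\theta .
\]
Here $\rho(x'+s\theta)=\kappa\sqrt{(q-(s+x'\cdot\theta)^2)_+}$ with $q=\RW^2-|x'|^2+(x'\cdot\theta)^2$. So the inner integral is $\kappa$ times the area $\frac\pi2q_+$ of a half-disc. Since $\frac\pi2\kappa|\Sph^{N-2}|=N-1$,
\[
h(x')=\frac{N-1}{2(N-2)}\,\avg_{\theta\in\Sph^{N-2}}\bigl(\RW^2-|x'|^2+(x'\cdot\theta)^2\bigr)_+ .
\]
Omitting the positive part cannot increase the right side, and does not change it if $|x'|\le\RW$. The average of $(x'\cdot\theta)^2$ is $|x'|^2/(N-1)$, so what remains is $\frac{N-1}{2(N-2)}\RW^2-\frac12|x'|^2$. This is the claim.

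For $N=2$, $\rho(s)=\frac1\pi\sqrt{(2-s^2)_+}$ is the semicircle law. Its Stieltjes transform is $\int\frac{\rho(s)}{\zeta-s}\,ds=\zeta-\sqrt{\zeta^2-2}$ for $\operatorname{Im}\zeta>0$, with the root asymptotic to $\zeta$ at infinity (see \cite[Section 2.4]{AGZ10}, up to scaling and sign). Integrating the real part from $i\varepsilon$ to $x'+i\varepsilon$ and letting $\varepsilon\downarrow0$ gives
\[
h(x')+\tfrac12|x'|^2-h(0)=\int_0^{|x'|}\sqrt{(s^2-2)_+}\,ds . \qedhere
\]
\end{proof}

Next we compare $\muW$ with a hyperplane of constant charge density $\rho(0)$. By \eqref{e.constants}, the field of that hyperplane has strength exactly $\ac$.

\begin{lemma}\label{l.normal}
For $t>0$ let $F(x',t):=t^{-1}\bigl(h(x')-H^{\muW}(x',a+t)\bigr)$. Then
\[
F(x',t)\le\ac\quad\text{for all }x',t,\qquad\text{and}\qquad\lim_{t\downarrow0}F(0,t)=\ac .
\]
\end{lemma}

\begin{proof}
The substitution $y'=x'+tw$ in the integrals defining the two potentials gives
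\[
F(x',t)=\int_{\R^{N-1}}k(w)\,\rho(x'+tw)\,dw,\qquad
k(w):=\gN(w,0)-\gN(w,1)=\int_0^1\frac{s\,ds}{(|w|^2+s^2)^{N/2}} .
\]
For every $s>0$, the integral $\int_{\R^{N-1}}s\,(|w|^2+s^2)^{-N/2}\,dw$ is the solid angle under which a hyperplane is seen from a point off it, namely $\frac12|\Sph^{N-1}|$. Thus $k\geq0$ and, by \eqref{e.constants}, $\rho(0)\int k=\ac$. The inequality now follows from $\rho\le\rho(0)$, and the limit from dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.threshold}]
By Lemma \ref{l.wall}, the probability measure $\muW$ has finite energy, and $u:=H^{\muW}+\frac12|x|^2-h(0)-\frac12a^2$ is nonnegative on $L_a$ and vanishes on $\supp\muW$. For $t>0$,
\[
u(x',a+t)=\bigl[h(x')+\tfrac12|x'|^2-h(0)\bigr]+t\,\bigl[a-F(x',t)\bigr]+\tfrac12t^2 .
\]
If $a\ge\ac$, both brackets are nonnegative, and Lemma \ref{l.frostman} gives $\muhat_a=\muW$.

If $a<\ac$, then $u(0,a+t)/t\to a-\ac<0$ as $t\downarrow0$. So $u$ is negative on a nonempty open subset of $\Sigma_a$, and $\muW$ is not the minimizer. However, $\muW$ has the least energy among probability measures on $L_a$. Indeed, we have just proved this for $a=\ac$, and a translation from $L_{\ac}$ to $L_a$ changes all energies by the same amount $a^2-\ac^2$. Hence $\muhat_a$ is not carried by $L_a$.
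\end{proof}

\section{Classification}\label{s.class}

The last ingredient is that the wall carries mass as soon as it cuts into the unit ball.

\begin{proposition}\label{p.wall}
If $\muhat_{S,a}=0$, then $\muhat_a=\mustar$, and therefore $a\le-1$.
\end{proposition}

\begin{proof}
By Lemma \ref{l.bulk}, $d\muhat_a=\frac1{|B_1|}\chi_{\Omega_a}\,dx$. The potential of a bounded density with compact support is $C^1$ on $\R^N$ and may be differentiated under the integral sign \cite[Lemma 4.1]{GT01}. So the identity $-\nabla H^{\muhat_a}(x)=x$ extends from $\Omega_a$ to its closure. Let $z$ be a point of $\overline{\Omega_a}$ farthest from the origin and put $r=|z|$, so that $\Omega_a\subset B_r$. By this identity and \eqref{e.ball},
\[
\frac1{|B_1|}\int_{\Omega_a}\frac{z-y}{|z-y|^N}\,dy=z=\frac1{|B_1|}\int_{B_r}\frac{z-y}{|z-y|^N}\,dy,
\qquad\text{whence}\qquad
\int_{B_r\setminus\Omega_a}\frac{z\cdot(z-y)}{|z-y|^N}\,dy=0 .
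\]
The last integrand is positive in $B_r$, so $|B_r\setminus\Omega_a|=0$. As the total mass is one, $r=1$.
\end{proof}

\begin{remark}\label{r.wall}
Comparing the forces at a point of contact is an old device, which we take from proofs of the converse of Newton's theorem on ellipsoids; cf.\ \cite{Div31}. Here it replaces two separate arguments in \cite{FIT26}. For $-1<a\le0$, that paper uses the monotonicity of the Frostman constant, a comparison of obstacle problems and Hopf's lemma. For $a>0$, it uses a force balance and the bathtub principle. In \cite{LW26} the conclusion is drawn from a pressure measure on the wall, which is shown to be nonzero and absolutely continuous with respect to $\muhat_{S,a}$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t.main}]
Let $N\ge2$. The decomposition \eqref{e.decomp} is Lemma \ref{l.bulk}, and it gives $\lambda(a)=1-\muhat_a(L_a)$. By \eqref{e.ball}, $H^{\mustar}+\frac12|x|^2$ is constant on $\overline{B_1}$ and radially increasing outside, so (a) follows from Lemma \ref{l.frostman}. If $-1<a<\ac$, then $\muhat_a(L_a)>0$ by Proposition \ref{p.wall} and $\muhat_a(L_a)<1$ by Proposition \ref{p.threshold}. This proves (b). Part (c) is the first assertion of Proposition \ref{p.threshold}.

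For $N=1$ we use the standard description of $\mu$ by its nondecreasing quantile function $X\colon(0,1)\to[a,\infty)$. Since $\iint|x-y|\,d\mu\,d\mu=2\int_0^1(2p-1)X(p)\,dp$, we have
\[
\energy[\mu]=\int_0^1\bigl(X(p)-(2p-1)\bigr)^2\,dp-\tfrac13 .
\]
The unique minimizer is $X(p)=\max\{a,2p-1\}$. The corresponding measure is $\mustar$ for $a\le-1$, it is $\frac12\chi_{(a,1)}\,dx+\frac{1+a}2\delta_a$ for $-1<a<1$, and it is $\delta_a$ for $a\ge1=\ac$.
\end{proof}

\begin{remark}
The structure theorem \cite[Theorem 1.1]{FIT26} contains further information, none of which was needed above. We add a short proof of one item, that $\muhat_{S,a}$ has a bounded density on $L_a$, since it completes the description of \eqref{e.decomp}.

Let $N\geq2$, $H=H^{\muhat_a}$ and $z\in L_a\cap\supp\muhat_a$. We identify $w\in\R^{N-1}$ with $(w,0)$, and the constants below do not depend on $z$. With $u$ as in the proof of Lemma \ref{l.bulk}, we have $u(z)\le0$ and $u\ge0$ a.e.\ on $L_a$. Hence
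\[
D(w):=2H(z)-H(z+w)-H(z-w)\le|w|^2\qquad\text{for a.e. }w.
\]
Also $D(w)\le C\log(2+|w|)$, because the support is compact and $H$ is bounded above on it. For $y\in\Sigma_a$, the function $\gN(\cdot-y)$ is given in $\{x_N<a\}$ by the Poisson integral of its values on $L_a$. So the same holds for $H$, and for $t>0$,
\[
H(z)-H(z-te_N)=\frac{t}{|\Sph^{N-1}|}\int_{\R^{N-1}}\frac{D(w)\,dw}{(|w|^2+t^2)^{N/2}}\le C't .
\]
The left side is the integral of $\gN(z-y)-\gN(z-te_N-y)$ against $d\muhat_a(y)$. This function is nonnegative on $\Sigma_a$, and on $\Sigma_a\cap B_{t/2}(z)$ it is at least $\int_{t/2}^ts^{1-N}\,ds\ge\frac12t^{2-N}$. Therefore $\muhat_a(B_{t/2}(z))\le2C't^{N-1}$, which gives the bounded density.
\end{remark}

\begin{thebibliography}{DKMSS17}

\bibitem[AGZ10]{AGZ10} G. W. Anderson, A. Guionnet and O. Zeitouni, \emph{An Introduction to Random Matrices}, Cambridge University Press, 2010.

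\bibitem[ASZ14]{ASZ14} S. N. Armstrong, S. Serfaty and O. Zeitouni, \emph{Remarks on a constrained optimization problem for the Ginibre ensemble}, Potential Anal. \textbf{41} (2014), 945--958.

\bibitem[Byu26]{Byu26} S.-S. Byun, \emph{What is the probability that all eigenvalues of a Ginibre matrix lie in a half-plane, and how are they distributed?}, arXiv:2612.26139.

\bibitem[BFMS26]{BFMS26} S.-S. Byun, P. J. Forrester, S. N. Majumdar and G. Schehr, \emph{Equilibrium measures for higher dimensional rotationally symmetric Riesz gases}, arXiv:2602.03047.

\bibitem[BLY26]{BLY26} S.-S. Byun, Y.-W. Lee and E. Yoo, \emph{Confinement transitions in half-space constrained Riesz gases}, arXiv:2608.11813.

\bibitem[Caf98]{Caf98} L. A. Caffarelli, \emph{The obstacle problem revisited}, J. Fourier Anal. Appl. \textbf{4} (1998), 383--402.

\bibitem[CV11]{CV11} L. A. Caffarelli and J. L. V\'azquez, \emph{Asymptotic behaviour of a porous medium equation with fractional diffusion}, Discrete Contin. Dyn. Syst. \textbf{29} (2011), 1393--1404.

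\bibitem[DKMSS17]{DKMSS17} A. Dhar, A. Kundu, S. N. Majumdar, S. Sabhapandit and G. Schehr, \emph{Exact extremal statistics in the classical 1D Coulomb gas}, Phys. Rev. Lett. \textbf{119} (2017), 060601.

\bibitem[Div31]{Div31} P. Dive, \emph{Attraction des ellipso\"{\i}des homog\`enes et r\'eciproques d'un th\'eor\`eme de Newton}, Bull. Soc. Math. France \textbf{59} (1931), 128--140.

\bibitem[FIT26]{FIT26} R. L. Frank, P. Ivanisvili and C. Torres-Latorre, \emph{Minimizers for Coulomb gases constrained to a halfspace}, arXiv:2606.20484.

\bibitem[FM25]{FM25} R. L. Frank and R. W. Matzke, \emph{Minimizers for an aggregation model with attractive-repulsive interaction}, Arch. Ration. Mech. Anal. \textbf{249} (2025).

\bibitem[GT01]{GT01} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem[Joh85]{Joh85} K. L. Johnson, \emph{Contact Mechanics}, Cambridge University Press, 1985.

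\bibitem[LW26]{LW26} Y. Li and Q. Wang, \emph{Wall pressure and confinement transitions in Riesz gases}, arXiv:2612.48113.

\bibitem[ST97]{ST97} E. B. Saff and V. Totik, \emph{Logarithmic Potentials with External Fields}, Springer, 1997.

\bibitem[Ser15]{Ser15} S. Serfaty, \emph{Coulomb Gases and Ginzburg--Landau Vortices}, European Mathematical Society, 2015.

\end{thebibliography}

\end{document}
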